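\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mod}{\operatorname{Mod}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
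\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}
\title{The simple orders in a quantum torus and in a ring of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Rogalski proved that finitely generated simple $\ZZ$-graded domains of Gelfand--Kirillov dimension two are graded Morita equivalent to generalized Weyl algebras. These generalized Weyl algebras are orders in a ring of differential operators on a curve or in a quantum torus. In this paper, we classify all simple orders in rings of these two kinds, assuming neither a grading nor finite generation. Each one is the algebra of operators preserving finitely many lattices in formal connections or formal $q$-difference modules, and finitely many multiplicities determine it up to Morita equivalence. In particular, every simple order in the quantum torus is the endomorphism ring of a projective left ideal in a finite intersection of generalized Weyl algebras, an algebra of quantum cluster type.
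\end{abstract}

\maketitle

\section{Introduction}

All algebras in this paper are algebras over $\CC$, and $q\in\CC^\times$ is not a root of unity.

The first Weyl algebra $A_1$ is the basic example of a simple domain of Gelfand--Kirillov (GK) dimension two, and one would like to know what the others are. Much of our knowledge comes from $\ZZ$-gradings. Sierra \cite{sierra} found the Picard group of the graded module category of $A_1$, and Smith \cite{smith} identified this category with the sheaves on a stack. Won \cite{won,won2} extended their work to the generalized Weyl algebras (GWAs) of Bavula \cite{bav} with quadratic defining polynomial, and Ferraro, Gaddis and Won \cite{FGW} found stacks for all finitely generated simple $\ZZ$-graded domains of GK dimension two. The central role of GWAs is explained by the following theorem.

\begin{theorem}[Bell--Rogalski {\cite[Theorem 1.1]{BR}}]
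Let $A$ be a finitely generated simple $\ZZ$-graded domain of GK dimension two with $A_i\neq0$ for all $i$. Then $A$ is graded Morita equivalent to a GWA, either with base ring $\CC[z]$ and $\sigma(z)=z+1$, or with base ring $\CC[z^{\pm1}]$ and $\sigma(z)=qz$ for some non-root of unity $q$.
\end{theorem}

Call a subalgebra $A$ of an Ore domain $B$ an \emph{order in $B$} if $A$ and $B$ have the same quotient division ring. The GWAs of the first kind above are orders in the ring $\DD(X)$ of differential operators on the curve $X=\CC^\times$. Those of the second kind are orders in the quantum torus
\[ T_q=\CC\langle x^{\pm1},y^{\pm1}\rangle/(yx-qxy). \]
Many other simple domains arise in this way. For instance, the fixed ring of a simple infinite-dimensional primitive factor of $U(\mathfrak{sl}_2)$ under any finite subgroup of $\mathrm{PGL}_2(\CC)$ is a simple order in $\DD(X)$ for a rational curve $X$. Further examples appear in section~\ref{sec:torus}.

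In this paper, we classify the simple orders in $\DD(X)$ and in $T_q$, with no assumption of a grading. The answer is given in terms of \emph{formal modules}. These are formal connections at the punctures of $X$ in the first case, and formal $q$-difference modules at $x=0,\infty$ in the second. An irreducible formal module $G$ has a unique indecomposable self-extension $G^{[m]}$ of each length $m$, and the underlying space of $G^{[m]}$ is $(\CC[\epsilon]/(\epsilon^m))((u))$. A \emph{lattice} in $G^{[m]}$ is any $\CC$-subspace which contains all series of sufficiently high order in $u$ and whose elements have poles of bounded order.

\begin{theorem}[Theorems~\ref{main} and~\ref{converse}, Proposition~\ref{unique}]\label{intromain}
Let $B$ be either $\DD(X)$, for a smooth irreducible affine curve $X$, or $T_q$. Let $A$ be a simple order in $B$. After shrinking $X$, or making a monomial change of variables in $T_q$, we have
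\[ A=\{b\in B\mid bL_i\subseteq L_i \text{ for } i=1,\dots,r\} \]
for pairwise nonisomorphic irreducible formal modules $G_i$, positive integers $m_i$, and lattices $L_i\subseteq G_i^{[m_i]}$, all uniquely determined by $A$. Conversely, for any choice of such data, the displayed algebra is a simple order in $B$ if and only if it is noncommutative and has no nonzero finite-dimensional modules.
\end{theorem}

For example, $A_1\subseteq\DD(\CC^\times)$ is the stabilizer of $\CC[[x]]$. The quadratic GWA with a multiple root studied in \cite{won} is the stabilizer of $\CC[[x]]\oplus\CC[[x]]\log x$. In general, the lattices are invisible to Morita theory.

\begin{theorem}[Theorem~\ref{morita}, Corollary~\ref{overrings}]
Two simple orders as in Theorem~\ref{intromain} are Morita equivalent by means of bimodules contained in $B$ if and only if they have the same pairs $(G_i,m_i)$. There are exactly $\prod_i(m_i+1)$ algebras between $A$ and $B$.
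\end{theorem}

For the quantum torus the classification is very explicit. To a primitive vector $n\in\ZZ^2$ we attach monomials $z_n,t_n$ which generate $T_q$ and satisfy $z_nt_n=qt_nz_n$ (see section~\ref{sec:formal}). For a polynomial $f$ with $f(0)\neq 0$, the subalgebra
\[ W_n(f)=\CC\langle z_n^{\pm1},\,t_n,\,t_n^{-1}f(z_n)\rangle\subseteq T_q \]
is a GWA. Given polynomials $\ff=(f_n)$, all but finitely many equal to $1$, put $U(\ff)=\bigcap_nW_n(f_n)$.

\begin{theorem}[Theorem~\ref{torusthm}]
Every simple order $A$ in $T_q$ is isomorphic to the endomorphism ring of a finitely generated projective left ideal of some $U(\ff)$. The category of $A$-modules is equivalent to the quotient of the category of $U(\ff)$-modules by the locally finite-dimensional modules.
\end{theorem}

The algebra $W_n(f)$ is the intersection of $T_q$ with a mutation of $T_q$. Thus $U(\ff)$ is of the same kind as the upper bounds of quantum cluster theory \cite{BZ}. Its commutative counterparts are the rings of functions on the log Calabi--Yau surfaces of \cite{GHK}; see \cite{bousseau} for quantizations of such surfaces. GWAs occur when only one pair of opposite vectors $\pm n$ is used. So GWAs remain the building blocks in the ungraded setting, but several of them must be intersected.

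The proofs depend on a finiteness theorem which applies to all simple subalgebras, whether or not they are orders.

\begin{theorem}[Theorem~\ref{normalization}, Corollary~\ref{noeth}]
Let $A\neq\CC$ be a simple subalgebra of $B$. After a change as in Theorem~\ref{intromain}, there are $a,c\in A$ such that $B$ is a finitely generated $(\CC[a],\CC[c])$-bimodule. Consequently $A$ is finitely generated and noetherian.
\end{theorem}

The idea of describing an algebra as the stabilizer of a subspace is due to Cannings and Holland \cite{CH}, who used it for the domains Morita equivalent to $\DD(X)$; see also \cite{BW}. Their algebras correspond to taking trivial connections $G_i$ and all $m_i=1$. Our use of commensurable and almost invariant subspaces goes back to Tate \cite{tate}. Bell and Smoktunowicz \cite{BS} showed that a finitely generated non-PI domain of GK dimension two with a nonzero locally nilpotent derivation is an order in some $\DD(X)$, so our results describe all such domains that are simple. Rains \cite{rains} constructs noncommutative ruled surfaces and their blowups from differential and difference operators. Theorem~\ref{intromain} goes in the opposite direction, from an arbitrary simple order to finitely many local conditions. In this respect it is an affine counterpart of the classification of orders in the Sklyanin algebra by Rogalski, Sierra and Stafford \cite{RSS}, though the methods are different.

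Two problems remain. We do not give a numerical test for when the stabilizer in Theorem~\ref{intromain} is noncommutative and has no finite-dimensional modules. We also do not treat simple domains which are birational to $B$ but are not contained in $B$. It would be interesting to know which of these, assuming quadratic growth, are Morita equivalent to the algebras found here.

The paper is arranged as follows. Section~\ref{sec:prelim} contains notation and the facts we need about formal modules. In section~\ref{sec:finite}, we prove the finiteness theorem. In section~\ref{sec:modules}, we describe the submodules of a formal module over a simple order. We combine these results in section~\ref{sec:class} to obtain the classification, and in section~\ref{sec:torus} we make it explicit for the quantum torus.

\section{Preliminaries}\label{sec:prelim}

\subsection{Differential and $q$-difference operators}

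Modules are left modules unless we say otherwise. We treat two cases at the same time.
\begin{itemize}
\item[(D)] $B=\DD(X)$ and $R=\OO(X)$, where $X$ is a smooth irreducible affine curve. Shrinking $X$ if necessary, we assume that $B=R[\partial]$ for a derivation $\partial$.
\item[(Q)] $B=T_q$ and $R=\CC[x^{\pm1}]$, so that $B=R[y^{\pm1};\sigma]$ with $\sigma(x)=qx$.
\end{itemize}
In both cases $B$ is a finitely generated domain of quadratic growth. Hence every subalgebra of $B$ is an Ore domain. A subalgebra $A$ is an order in $B$ precisely when for each $b\in B$ there are nonzero $d,d'\in A$ with $db\in A$ and $bd'\in A$.

A finitely generated domain over $\CC$ of GK dimension at most one is commutative, by \cite{SW} and Tsen's theorem. Together with Bergman's gap theorem \cite[Chapter 2]{KL}, this shows that every finitely generated noncommutative subalgebra of $B$ has quadratic growth.

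A \emph{change of model} means, in case (D), replacing $X$ by a smaller open set. In case (Q), it means replacing $x,y$ by other monomials that generate $T_q$ and satisfy the same relation. An order remains an order after a change of model.

Write a nonzero $d\in B$ as $\sum_{i=0}^rd_i\partial^i$ in case (D), and as $\sum_{i=-s}^rd_iy^i$ in case (Q), with $d_i\in R$. Its \emph{extreme coefficients}, which we take to be nonzero, are $d_r$ in case (D) and $d_r,d_{-s}$ in case (Q). We call $d$ \emph{noncharacteristic} if these are units of $R$. Then $B/Bd$ is a free $R$-module of finite rank. We call $d$ \emph{monic} if in addition $r>0$ and, in case (Q), $s>0$. If $d$ is monic then so is $d-\lambda$ for every $\lambda\in\CC$.

Any finite set of nonzero elements becomes noncharacteristic after a change of model. In case (D), remove the zeros of the leading coefficients. In case (Q), choose the variables so that distinct monomials occurring in these elements have distinct degrees in $y$.

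A \emph{valuation} is a function $w\colon B\to\RR\cup\{\infty\}$ which vanishes on $\CC^\times$, is infinite only at $0$, and satisfies $w(bb')=w(b)+w(b')$ and $w(b+b')\geq\min(w(b),w(b'))$. For a nonzero finite-dimensional subspace $V$, let $w(V)$ be the minimum of $w$ on $V$. It is attained outside a proper subspace of $V$. In case (D), the negative of the order of an operator is a valuation. In case (Q), each $n\in\RR^2$ gives a valuation $v_n$, whose value on $b$ is the least value of $n_1i+n_2j$ over the monomials $x^iy^j$ occurring in $b$.

\subsection{Formal modules}\label{sec:formal}

A \emph{puncture} is a point of the smooth completion of $\Spec R$ that does not lie in $\Spec R$. Let $\OO_p$ be the complete local ring at a puncture $p$, and let $F_p$ be its fraction field. Put $\OO=\prod_p\OO_p$ and $F=\prod_pF_p$. The derivation $\partial$, or the automorphism $\sigma$, extends to $F$.

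A \emph{formal module} is a finitely generated $F$-module $\MM$ equipped with an operator $\partial$ satisfying the Leibniz rule in case (D), or with a $\sigma$-semilinear bijection $y$ in case (Q). It is in particular a $B$-module. Morphisms of formal modules are $F$-linear $B$-module maps.

A \emph{lattice} in $\MM$ is a $\CC$-subspace lying between two finitely generated $\OO$-submodules, each of which spans $\MM$ over $F$. The lattices form a basis of neighborhoods of $0$ for the usual topology on $\MM$. A subspace is \emph{bounded} if it is contained in a lattice, and it is open if and only if it contains a lattice. The intersection of two lattices has finite codimension in each. A bounded $F$-submodule is zero.

If $d$ is noncharacteristic and $S=B/Bd$, then $\widehat S=F\otimes_RS$ is a formal module containing $S$. The intersection of $S$ with any lattice in $\widehat S$ is finite-dimensional. For any formal module $\MM$,
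\begin{equation}\label{homker}
\Hom(\widehat S,\MM)=\Hom_B(S,\MM)=\ker(d\colon\MM\to\MM).
\end{equation}

Let $\CC_m=\CC[\epsilon]/(\epsilon^m)$. We define formal modules $G^{[m]}$ with underlying space $\CC_m((u))$, on which $B$ acts by continuous $\CC_m$-linear operators.
\begin{itemize}
\item[(D)] Choose a puncture $p$ with local parameter $s$, an integer $e\geq1$, and $\phi\in\CC[u^{-1}]$ which is not a polynomial in $u^{-e'}$ for any divisor $e'>1$ of $e$. Let $s$ act as $u^e$, and let $es\frac{d}{ds}$ act as $u\frac{d}{du}+\phi+\epsilon$.
\item[(Q)] For each primitive $n\in\ZZ^2$, fix monomials $z=z_n$ and $t=t_n$ generating $T_q$ with $v_n(z)=0$, $v_n(t)=1$ and $zt=qtz$. Choose $\gamma\in\CC^\times$. Let $t$ act as $u$, and let $z\cdot u^j=\gamma(1+\epsilon)q^ju^j$. We call this module $G_{n,\gamma}^{[m]}$. If $v_n(x)\neq0$, it is a formal module. Namely, it is the component of $F\otimes_RB/B(z-\gamma)^m$ at $x=0$ or $x=\infty$, according to the sign of $v_n(x)$.
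\end{itemize}
We write $G=G^{[1]}$. The following classification is due to Hukuhara, Turrittin and Levelt in case (D); see \cite{levelt} and \cite[Chapter 3]{vdPS}. For case (Q), see \cite[\S3.2]{SV}.

\begin{theorem}\label{formalclass}
Every formal module is a finite direct sum of modules $G^{[m]}$. The module $G$ is irreducible, with endomorphism ring $\CC$. The module $G^{[m]}$ is uniserial of length $m$, all its composition factors are isomorphic to $G$, and it is determined up to isomorphism by $G$ and $m$. In case (Q), $G_{n,\gamma}\cong G_{n',\gamma'}$ if and only if $n=n'$ and $\gamma/\gamma'\in q^\ZZ$.
\end{theorem}

\begin{lemma}\label{leading}
For each $G$ there is a valuation $w_G$, taking a negative value on $R$, with the following property. If $0\neq b\in B$, then in $G^{[m]}$ we have
\[ b\cdot u^j=P(j)\,u^{j+w_G(b)}+\text{higher terms}, \]
where $P(j)\in\CC_m$ is a unit for all but finitely many $j\in\ZZ$. Consequently, in any formal module, the image under $b$ of a lattice is a lattice, and the preimage under $b$ of a bounded subspace is bounded.
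\end{lemma}
\begin{proof}
In case (D), $b$ acts as $\sum_{i\geq w}u^iP_i(u\frac d{du}+\epsilon)$ for polynomials $P_i$ over $\CC$ of bounded degree, with $P_w\neq0$. Put $w_G(b)=w$ and $P(j)=P_w(j+\epsilon)$. In case (Q), write $b=\sum_{i\geq w}t^iP_i(z)$ with $P_w\neq0$, and put $w_G(b)=w=v_n(b)$ and $P(j)=P_w(\gamma(1+\epsilon)q^j)$. In both cases $w_G$ has the stated properties.

For $j\gg0$, it follows that $b$ maps $u^j\CC_m[[u]]$ bijectively onto $u^{j+w}\CC_m[[u]]$. For $j\ll0$, it maps elements of order $j$ to elements of order $j+w$. This proves the last sentence.
\end{proof}

The algebra $B$ has an anti-involution $*$ which fixes $R$, with $\partial^*=-\partial$ in case (D) and $y^*=y^{-1}$ in case (Q). The continuous dual $\MM^\vee$ of a formal module is again a formal module, under $(b\varphi)(v)=\varphi(b^*v)$, and $\MM^{\vee\vee}=\MM$. Taking annihilators gives a bijection between the closed subspaces of $\MM$ and of $\MM^\vee$. It preserves lattices and formal submodules, and it exchanges bounded and open subspaces.

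\subsection{Lattice data}

\begin{definition}
A \emph{lattice datum} consists of pairwise nonisomorphic irreducible formal modules $G_1,\dots,G_r$, positive integers $m_i$, and lattices $L_i\subseteq G_i^{[m_i]}$. We allow $r=0$. We denote the datum by $L=\bigoplus_i L_i$, a lattice in $\MM=\bigoplus_i G_i^{[m_i]}$, and we put
\[ B(L)=\{b\in B\mid bL\subseteq L\}. \]
The \emph{type} of $L$ is the function on irreducible formal modules which takes the value $m_i$ at $G_i$ and is zero elsewhere.
\end{definition}

\begin{remark}\label{modelchange}
Given an algebra $B(L)$ and a nonzero $d\in B$, there is a change of model after which $d$ is noncharacteristic and the algebra is still the stabilizer of a lattice datum. In case (D), for each point $p$ removed from $X$, add the lattice $\OO_p\subseteq F_p$ to the datum. An operator preserves $\OO_p$ exactly when it is regular at $p$. In case (Q), choose the new variable $x$ so that also $v_n(x)\neq0$ for the finitely many $n$ occurring in $L$.
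\end{remark}

\section{Finiteness of simple subalgebras}\label{sec:finite}

In this section $A\neq\CC$ is a simple subalgebra of $B$. Since $A$ has countable dimension over $\CC$, it is not a field, and so it is noncommutative. We first show that every valuation is controlled by its values on one finite-dimensional subspace of $A$.

\begin{lemma}\label{control}
Let $\Gamma$ be a finite set of algebra generators for $B$. There is a finite-dimensional subspace $V\subseteq A$, containing $1$, such that $w(\beta)\geq3w(V)$ for every $\beta\in\Gamma$ and every valuation $w$. In particular, $w(V)<0$ whenever $w$ takes a negative value on $B$.
\end{lemma}
\begin{proof}
Let $\beta\in\Gamma$. The sum $\sum_{i\geq0}A\beta^i$ is not direct, since $A$ has a subalgebra of quadratic growth and $B$ does not have cubic growth. Hence there is a relation $\sum_{i=0}^ea_i\beta^i=0$ with $a_i\in A$, $e\geq1$ and $a_e\neq0$. By simplicity, $1=\sum_jg_ja_eg_j'$ for some $g_j,g_j'\in A$. Let $V$ be spanned by $1$ and all the elements $a_i,g_j,g_j'$ obtained as $\beta$ runs over $\Gamma$.

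Let $w$ be a valuation, and note that $w(V)\leq0$. The second relation gives $w(a_e)\leq-2w(V)$. If $w(\beta)\geq0$ there is nothing to prove. Otherwise the first relation gives
\[ w(a_e)+ew(\beta)\geq w(V)+(e-1)w(\beta), \]
and so $w(\beta)\geq w(V)-w(a_e)\geq3w(V)$.
\end{proof}

\begin{lemma}\label{monic}
After a change of model, $A$ contains a monic element. The same change can be made to work for any finite set of such algebras.
\end{lemma}
\begin{proof}
In case (D), $A$ contains an operator of positive order, and we make it noncharacteristic. In case (Q), take $V$ as in Lemma~\ref{control} and choose $d\in V$ involving every monomial that occurs in $V$. Then $v_n(d)=v_n(V)<0$ for every $n\neq0$. So in every model $d$ has terms of both positive and negative degree in $y$. It is therefore monic once it is noncharacteristic.
\end{proof}

Suppose that $A$ contains a monic element $d$, and let $V_0$ be a subspace as in Lemma~\ref{control}. For large $N$, every element of $V=V_0\oplus\CC d^N$ outside $V_0$ has the same extreme terms as $d^N$, up to a scalar. The conclusion of Lemma~\ref{control} persists when the subspace is enlarged. We have therefore arranged that
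\begin{equation}\label{goodV}
\begin{gathered}
\text{$V$ satisfies Lemma~\ref{control}, every $c\in V\setminus V_0$ is monic,}\\
\text{and the rank of $B/Bc$ over $R$ is the same for all such $c$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{normalization}
Suppose that $A$ contains a monic element. Then there are $a,c\in A$, with $c$ monic, and a finite-dimensional subspace $\Phi\subseteq B$ such that $B=\CC[a]\,\Phi\,\CC[c]$.
\end{theorem}
\begin{proof}
Take $V$ as in \eqref{goodV}. For $j\geq0$ let
\[ \Phi_j=\{b\in B\mid w(b)\geq jw(V)\text{ for all valuations }w\}. \]
These subspaces satisfy $\Phi_j\subseteq\Phi_{j+1}$, $\Phi_i\Phi_j\subseteq\Phi_{i+j}$ and $V\subseteq\Phi_1$. Their union is $B$, because $\Gamma\subseteq\Phi_3$. Each $\Phi_j$ is finite-dimensional. Indeed, in case (Q) the valuations $v_n$ bound the exponents of its elements. In case (D) its elements have bounded order, and the valuations $w_G$ for $G=F_p$ bound the poles of their coefficients.

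Inside any finite-dimensional subspace of $B$, finitely many of the conditions defining $\Phi_j$ imply the rest. Since $B$ has countable dimension, there is a countable set $\WW$ of valuations which suffices to define every $\Phi_j$. A complex vector space of finite dimension is not a countable union of proper subspaces. We may therefore choose $c\in V\setminus V_0$ with $w(c)=w(V)$ for all $w\in\WW$. Then $c$ is monic, and
\begin{equation}\label{strict}
\Phi_j\cap Bc=\Phi_{j-1}c\qquad\text{for all }j\geq1.
\end{equation}

Let $S=B/Bc$, let $\bar1\in S$ be the class of $1$, and write $\widehat S=\bigoplus_iG_i^{[m_i]}$, where the $G_i$ need not be distinct. Put $e_i=-w_{G_i}(V)$, a positive integer. Choose $a\in V$ with $w_{G_i}(a)=-e_i$ for all $i$. Define
\[ \Lambda_j=\bigoplus_iu^{-h-e_ij}\CC_{m_i}[[u]],\qquad S_j=S\cap\Lambda_j, \]
where $h$ is large enough that $\bar1\in\Lambda_0$. The spaces $S_j$ are finite-dimensional. By Lemma~\ref{leading}, $\Phi_j\bar1\subseteq S_j$ and $aS_j\subseteq S_{j+1}$. Moreover, for $j\gg0$, the map $\Lambda_j/\Lambda_{j-1}\to\Lambda_{j+1}/\Lambda_j$ induced by $a$ is bijective. So the induced map $S_j/S_{j-1}\to S_{j+1}/S_j$ is injective for $j\gg0$. As these spaces have bounded dimension, it is eventually bijective.

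It follows that the Rees module $\bigoplus_{j\geq0}S_j\tau^j$ is finitely generated over the commutative noetherian ring $\CC[\tau,a\tau]$, where $\tau$ is a central indeterminate. Its submodule $\bigoplus_j(\Phi_j\bar1)\tau^j$ is then finitely generated as well. Thus there is a $j_0$ such that $\Phi_j\bar1=\Phi_{j-1}\bar1+a\Phi_{j-1}\bar1$ for all $j>j_0$. By \eqref{strict}, this gives
\[ \Phi_j=\Phi_{j-1}+a\Phi_{j-1}+\Phi_{j-1}c\qquad\text{for all }j>j_0. \]
The theorem follows by induction, with $\Phi=\Phi_{j_0}$.
\end{proof}

\begin{corollary}\label{noeth}
Every simple subalgebra of $B$ is finitely generated and noetherian.
\end{corollary}
\begin{proof}
By Lemma~\ref{monic} and Theorem~\ref{normalization}, $A$ is a submodule of a finitely generated module over the noetherian ring $\CC[a]\otimes\CC[c]$. Hence $A$ is a finitely generated algebra. A finitely generated simple domain of quadratic growth is noetherian, by a theorem of Bell \cite[Theorem 1.1]{bell}.
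\end{proof}

\section{Formal modules over an order}\label{sec:modules}

\subsection{Submodules}

We now restrict formal modules to an order $A$. We will see that an $A$-submodule differs from a formal submodule only by a bounded amount.

\begin{lemma}\label{fredholm}
Let $0\neq d\in B$, and let $M$ be a subspace of a formal module $\MM$ with $dM\subseteq M$. Then $M\subseteq dM+\Lambda$ for some lattice $\Lambda$.
\end{lemma}
\begin{proof}
Write $\MM=\bigoplus_i G_i^{[m_i]}$. Put $\Lambda_j=\bigoplus_i u^{-j}\CC_{m_i}[[u]]$, $M_j=M\cap\Lambda_j$ and $\ell=\sum_i m_i$. By Lemma~\ref{leading}, there are $r,s\geq0$ such that $d\Lambda_j\subseteq\Lambda_{j+r}$ for all $j$ and $d^{-1}(\Lambda_0)\subseteq\Lambda_s$. For $j\geq s$, the map $M_j\to M_{j+r}/M_0$ induced by $d$ has kernel contained in $M_s$. Its cokernel therefore has dimension at most
\[ \dim M_{j+r}/M_0-\dim M_j/M_s=\dim M_{j+r}/M_j+\dim M_s/M_0\leq(r+s)\ell. \]
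This bound does not depend on $j$, so $M/(dM+M_0)$ is finite-dimensional. Take $\Lambda=\Lambda_j$ for large $j$.
\end{proof}

\begin{proposition}\label{key}
Let $A$ be an order in $B$, and let $M$ be an $A$-submodule of a formal module $\MM$. There are a formal submodule $H\subseteq\MM$ and a lattice $\Lambda\subseteq\MM$ such that $M+\Lambda=H+\Lambda$.
\end{proposition}
\begin{proof}
Given $b\in B$, choose $0\neq d\in A$ with $bd\in A$. Multiplying the inclusion of Lemma~\ref{fredholm} by $b$, we obtain
\begin{equation}\label{almost}
bM\subseteq M+(\text{a lattice})\qquad\text{for each }b\in B.
\end{equation}

Choose $\xi\in R$ with a pole at every puncture, and let $K=\CC((\xi^{-1}))$. Then $F=R\otimes_{\CC[\xi]}K$, and $\MM$ is a finite-dimensional $K$-vector space. By \eqref{almost}, there is a lattice $\Lambda$, which we take to be an $\OO$-module, with $\xi M\subseteq M+\Lambda$. Let
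\[ N=\{h\in\MM\mid\CC[\xi]h\subseteq M+\Lambda\}, \]
and let $H$ be the $K$-span of $N$.

Given $v_0\in M$, define $v_i\in M$ and $\lambda_i\in\Lambda$ recursively by $\xi v_i=v_{i+1}+\lambda_i$. The series $h=v_0-\sum_{i\geq0}\xi^{-i-1}\lambda_i$ converges, and for all $j\geq0$,
\[ \xi^jh=v_j-\sum_{i\geq j}\xi^{j-i-1}\lambda_i\in M+\Lambda. \]
Thus $h\in N$ and $v_0\in h+\Lambda$, which proves that $M\subseteq H+\Lambda$. Conversely, choose a $K$-basis $h_1,\dots,h_k$ of $H$ lying in $N$. Then
\[ H=\sum_i\CC[\xi]h_i+\sum_i\CC[[\xi^{-1}]]h_i. \]
The first sum lies in $M+\Lambda$ and the second is bounded. After enlarging $\Lambda$, we have $M+\Lambda=H+\Lambda$.

It remains to show that $H$ is a formal submodule. By \eqref{almost}, for each $b\in B$ the map $H\to\MM/H$ induced by $b$ has bounded image. If $b\in R$, this map is $K$-linear, so it is zero. Hence $H$ is an $F$-submodule. The map induced by $\partial$ is then $F$-linear, and the maps induced by $y^{\pm1}$ are $F$-semilinear. Their images are bounded $F$-submodules of $\MM/H$, so they are zero too.
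\end{proof}

A simple order is infinite-dimensional, so it has no nonzero finite-dimensional modules. Over such an algebra, a submodule of finite codimension in a module is therefore the whole module. We use this fact repeatedly.

\begin{corollary}\label{submodules}
Let $A$ be a simple order in $B$, and let $\MM$ be a formal module.
\begin{enumerate}[(1)]
\item There is at most one $A$-stable lattice in $\MM$.
\item Every open $A$-submodule $M\subseteq\MM$ contains a formal submodule $H$ such that $M/H$ is a lattice in $\MM/H$.
\item If $L$ is an $A$-stable lattice in $\MM$, then every $A$-submodule of $\MM/L$ has the form $(H+L)/L$ for a unique formal submodule $H$. In particular, $\MM/L$ has finite length.
\item Every closed bounded $A$-submodule of $\MM$ is a lattice in some formal submodule.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The intersection of two $A$-stable lattices has finite codimension in each.

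(2) Take $H$ and $\Lambda$ as in Proposition~\ref{key}. Since $M$ is open, it has finite codimension in $M+\Lambda$, and hence in the $A$-module $M+H$. So $H\subseteq M$, and $M/H$ is open and bounded.

(3) Apply (2) to a submodule $M\supseteq L$. By (1), the lattice $M/H$ is the image of $L$, so $M=H+L$. If $H'$ is a formal submodule with $H'\subseteq H+L$, then the image of $H'$ in $\MM/H$ is bounded, and so $H'\subseteq H$. Thus $H$ is unique, and the correspondence preserves inclusions.

(4) Let $L$ be a closed bounded $A$-submodule. Then $L^\perp$ is an open submodule of $\MM^\vee$ over the simple order $A^*$. By (2), there is a formal submodule $H'\subseteq L^\perp$ such that $L^\perp/H'$ is a lattice in $\MM^\vee/H'$. Dualizing, $L=L^{\perp\perp}$ is a lattice in $(H')^\perp$.
\end{proof}

\subsection{The type of a simple order}

\begin{definition}
Let $A$ be a simple order in $B$. A formal module is \emph{$A$-integral} if it contains an $A$-stable lattice. For an irreducible formal module $G$, let $m_A(G)$ be the supremum of those $m\geq0$ for which $G^{[m]}$ is $A$-integral, where $G^{[0]}=0$. We call $m_A$ the \emph{type} of $A$.
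\end{definition}

Submodules, quotients and finite direct sums of $A$-integral formal modules are $A$-integral.

\begin{lemma}\label{finitetype}
If $A$ is a simple order containing a monic element, then $\sum_Gm_A(G)<\infty$.
\end{lemma}
\begin{proof}
Let $G_1,\dots,G_r$ be pairwise nonisomorphic, and let $L_i$ be an $A$-stable lattice in $G_i^{[m_i]}$. Take $V$ as in \eqref{goodV}, and choose $c\in V\setminus V_0$ with $w_i=w_{G_i}(c)<0$ for all $i$. Let $S=B/Bc$.

For large $j$, the element $c$ maps $\Lambda=u^j\CC_{m_i}[[u]]$ bijectively onto $u^{j+w_i}\CC_{m_i}[[u]]\subseteq L_i$. The induced map $L_i/\Lambda\to L_i/c\Lambda$ goes to a space whose dimension is smaller by $m_i|w_i|$. Its kernel is isomorphic to the kernel of $c$ on $L_i$. So $\dim\Hom(\widehat S,G_i^{[m_i]})\geq m_i$, by \eqref{homker}.

On the other hand, $G_i^{[m_i]}$ has socle $G_i$, so the dimension of this $\Hom$ space is at most the multiplicity of $G_i$ as a composition factor of $\widehat S$. Therefore $\sum_i m_i$ is at most the length of $\widehat S$. This is at most the number of punctures times the rank of $S$, which is independent of our choices by \eqref{goodV}.
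\end{proof}

Thus a simple order $A$ containing a monic element has a well-defined lattice datum $L_A$ of type $m_A$. It consists of the unique $A$-stable lattices in the nonzero modules $G^{[m_A(G)]}$.

\section{The simple orders in $B$}\label{sec:class}

\subsection{Simple orders are stabilizers}

By Lemma~\ref{monic}, the hypothesis of the next theorem can always be achieved by a change of model.

\begin{theorem}\label{main}
Let $A$ be a simple order in $B$ which contains a monic element. Then $A=B(L_A)$.
\end{theorem}
\begin{proof}
Let $\widetilde A=B(L_A)$, an algebra containing $A$. Every $A$-integral formal module is a direct sum of quotients of modules $G^{[m_A(G)]}$, and so contains an $\widetilde A$-stable lattice. By Corollary~\ref{submodules}(1), it follows that every $A$-stable lattice in every formal module is $\widetilde A$-stable.

We claim that
\begin{equation}\label{dense}
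\widetilde A\subseteq A+Bd\qquad\text{for every monic }d\in A.
\end{equation}
Let $S=B/Bd$ and $M=A\bar1\subseteq S\subseteq\widehat S$. By Proposition~\ref{key}, $M+\Lambda=H+\Lambda$ for a formal submodule $H$ and a lattice $\Lambda$ in $\widehat S$. Let $\pi\colon\widehat S\to\widehat S/H$ be the projection, and let $L$ be the closure of $\pi(M)$. Then $L$ is a closed $A$-submodule contained in $\pi(\Lambda)$. By Corollary~\ref{submodules}(4), it is a lattice in a formal submodule, so it is $\widetilde A$-stable. Hence $M'=S\cap\pi^{-1}(L)$ is an $\widetilde A$-module containing $M$. Now
\[ M'\subseteq S\cap(H+\Lambda)=S\cap(M+\Lambda)=M+(S\cap\Lambda), \]
and $S\cap\Lambda$ is finite-dimensional. Therefore $M'=M$. This shows that $\widetilde A\bar1=A\bar1$, which is \eqref{dense}.

Choose $a,c\in A$ as in Theorem~\ref{normalization}. Then $N=B/A$ is a finitely generated module over $\CC[a]\otimes\CC[c]$, with $a$ acting on the left and $c$ on the right. Let $Y=\widetilde A/A$, an $A$-subbimodule of $N$. Applying \eqref{dense} to $d=c-\lambda$, we see that $Y\subseteq N(c-\lambda)$ for every $\lambda\in\CC$.

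By generic freeness \cite[Theorem 14.4]{eis}, there is a nonzero $g\in\CC[c]$ such that $N[g^{-1}]$ is free over $\CC[c][g^{-1}]$. An element of this free module which is divisible by $c-\lambda$ for all $\lambda$ must be zero. So $Y$ maps to zero in $N[g^{-1}]$. Since $Y$ is finitely generated over $\CC[a]\otimes\CC[c]$, we have $Yg^e=0$ for some $e$. The annihilator of the right $A$-module $Y$ is thus a nonzero ideal of $A$. As $A$ is simple, $Y=0$.
\end{proof}

\begin{remark}
For $B=A_1=\DD(\CC)$ it is not necessary to remove any points. After a linear symplectic change of the generators $x,\partial$, any given nonconstant element is monic. So in suitable linear coordinates, every simple order in the Weyl algebra is the stabilizer of finitely many lattices in formal connections at $\infty$.
\end{remark}

\subsection{Stabilizers of lattices}

We turn to the converse. Fix a lattice datum $L\subseteq\MM$, and put $U=B(L)$ and $E=\MM/L$. The continuous dual $L^\vee=\MM^\vee/L^\perp$ of $L$ is a right $U$-module. Each $b\in B$ induces a map $L\to E$ of finite rank, and this gives an embedding of $U$-bimodules
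\begin{equation}\label{embed}
B/U\hookrightarrow\Hom_\CC(L,E).
\end{equation}
Since the maps have finite rank, $B/U$ embeds as a left $U$-module in a direct sum of copies of $E$.

\begin{lemma}\label{torsion}
If $U$ is noncommutative, then each finite-dimensional subspace of $E$ or of $L^\vee$ is annihilated by a nonzero element of $U$.
\end{lemma}
\begin{proof}
Let $V\subseteq U$ be a finite-dimensional subspace containing $1$ and two noncommuting elements. Then $\dim V^j$ grows quadratically. Let $E_0\subseteq E$ be finite-dimensional. The elements of $V$ lower the order in $u$ by a bounded amount, so $\dim V^jE_0$ grows at most linearly. Hence the map $V^j\to\Hom_\CC(E_0,V^jE_0)$ is not injective for large $j$. The same argument applies to $L^\vee$.
\end{proof}

\begin{theorem}\label{converse}
Suppose that $U=B(L)$ is noncommutative. Then $U$ is an order in $B$, and every nonzero ideal of $U$ has finite codimension. Consequently, a stabilizer $B(L)$ is a simple order if and only if it is noncommutative and has no nonzero finite-dimensional modules.
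\end{theorem}
\begin{proof}
For $b\in B$, the subspace $(bL+L)/L$ of $E$ is finite-dimensional. By Lemma~\ref{torsion}, $db\in U$ for some nonzero $d\in U$. So $U$ is an order.

Now let $0\neq d\in U$. It suffices to show that $U/(Ud+dU)$ is finite-dimensional. By Remark~\ref{modelchange}, we may assume that $d$ is noncharacteristic. Let $S=B/Bd$. The kernel of the natural map $U/Ud\to S$ is $(U\cap Bd)/Ud$, which is isomorphic to the kernel of right multiplication by $d$ on $B/U$. By \eqref{embed}, this kernel embeds in $\Hom_\CC(L/dL,E)\cong E^k$, where $k=\dim L/dL$ is finite by Lemma~\ref{leading}. Thus $U/Ud$ is an extension of a submodule of $S$ by a submodule of $E^k$.

Lattices in $\widehat S$ have finite-dimensional intersection with $S$, and lattices in $\MM^k$ have finite-dimensional image in $E^k$. So by Lemma~\ref{fredholm}, $d$ acts with finite-dimensional cokernel on every $U$-submodule of $S$ or of $E^k$. The same is then true of $U/Ud$, as required.
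\end{proof}

We next check that a simple stabilizer preserves no lattices beyond the expected ones.

\begin{proposition}\label{unique}
Suppose that $A=B(L)$ is a simple order. Then the type of $L$ is $m_A$, and so $L$ is uniquely determined by $A$.
\end{proposition}
\begin{proof}
The type of $L$ is at most $m_A$. For the reverse inequality, by Theorem~\ref{formalclass} it is enough to show that every $A$-integral formal module $\cN$ is a subquotient of some power $\MM^k$. Let $L_\cN$ be the $A$-stable lattice in $\cN$.

Each $v\in L_\cN$ gives a map of $A$-modules $B/A\to\cN/L_\cN$, sending $b$ to $bv$. The images of these maps span $\cN/L_\cN$, because $RL_\cN=\cN$. By \eqref{embed}, $\cN/L_\cN$ is therefore a subquotient of a direct sum of copies of $E$. It has finite length by Corollary~\ref{submodules}(3), so it is a subquotient of some $E^k$. Using Corollary~\ref{submodules}(3) again, we obtain an isomorphism
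\[ \cN/L_\cN\cong\cP/L_\cP, \]
where $\cP$ is a formal subquotient of $\MM^k$ and $L_\cP$ is its $A$-stable lattice.

The graph of this isomorphism is an $A$-submodule of $(\cN\oplus\cP)/(L_\cN\oplus L_\cP)$. It is thus the image of a formal submodule $H\subseteq\cN\oplus\cP$. The projections from $H$ to $\cN$ and to $\cP$ have bounded kernels and bounded cokernels. These kernels and cokernels are formal modules, so they vanish. Hence $\cN\cong H\cong\cP$. The last assertion follows from Corollary~\ref{submodules}(1).
\end{proof}

This completes the proof of Theorem~\ref{intromain}.

\begin{corollary}\label{overrings}
Let $A$ be a simple order containing a monic element. Then $A'\mapsto m_{A'}$ is an order-reversing bijection from the algebras between $A$ and $B$ to the integer-valued functions $m'$ with $0\leq m'\leq m_A$.
\end{corollary}
\begin{proof}
Every nonzero ideal of such an $A'$ meets $A$ nontrivially, so $A'$ is a simple order. An $A'$-stable lattice is $A$-stable. Hence $m_{A'}\leq m_A$, and $L_{A'}$ consists of the $A$-stable lattices in the modules $G^{[m_{A'}(G)]}$. By Theorem~\ref{main}, $A'$ is determined by $m_{A'}$. Conversely, given $m'\leq m_A$, the stabilizer of the $A$-stable lattices in the modules $G^{[m'(G)]}$ contains $A$. It has type $m'$ by Proposition~\ref{unique}.
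\end{proof}

\subsection{Morita equivalence}

Say that two subalgebras $A,A'\subseteq B$ are \emph{Morita equivalent within $B$} if there are an $(A',A)$-bimodule $P\subseteq B$ and an $(A,A')$-bimodule $P'\subseteq B$ with $P'P=A$ and $PP'=A'$. We write $\Mod U$ for the category of $U$-modules.

\begin{theorem}\label{morita}
Let $A=B(L)$ be a simple order, let $L'$ be a lattice datum, and let $U=B(L')$.
\begin{enumerate}[(1)]
\item Suppose that $L'$ has the same type as $L$. Then $A\cong\End_U(P)$ for a finitely generated projective left ideal $P$ of $U$. Moreover, $\Mod A$ is equivalent to the quotient of $\Mod U$ by the subcategory of locally finite-dimensional modules.
\item Suppose that $U$ is a simple order. Then $A$ and $U$ are Morita equivalent within $B$ if and only if $L$ and $L'$ have the same type.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We regard $L$ and $L'$ as lattices in the same module $\MM$. Put
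\[ P=\{b\in B\mid bL\subseteq L'\},\qquad P'=\{b\in B\mid bL'\subseteq L\}. \]
Then $P$ is a $(U,A)$-bimodule and $P'$ is an $(A,U)$-bimodule, with $P'P\subseteq A$ and $PP'\subseteq U$. An element of $A$ which annihilates $(L+L')/L\subseteq E$ lies in $P'$. An element of $A$ which annihilates the functionals on $L$ vanishing on $L\cap L'$ lies in $P$. So $P$ and $P'$ are nonzero, by Lemma~\ref{torsion}. Since $A$ is simple, $P'P=A$.

Write $1=\sum_ip_i'p_i$ with $p_i\in P$ and $p_i'\in P'$. The identity $p=\sum_i(pp_i')p_i$ shows that $P$ is a finitely generated projective $U$-module with trace ideal $J=PP'$. It also shows that each endomorphism $\varphi$ of $P$ is right multiplication by $\sum_ip_i'\varphi(p_i)\in A$. Thus $A\cong\End_U(P)$, with endomorphisms acting on the right. Right multiplication by a nonzero element of $P'$ identifies $P$ with a left ideal of $U$. As for any finitely generated projective module, $\Hom_U(P,-)$ identifies $\Mod A$ with the quotient of $\Mod U$ by the modules annihilated by $J$.

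It remains to identify these modules. For nonzero $p\in P$ and $p'\in P'$, the algebra $U$ contains $pAp'$. Its quotient division ring therefore contains $(p')^{-1}Ap'$, so $U$ is noncommutative. By Theorem~\ref{converse}, $U/J$ is finite-dimensional. If $I$ is any nonzero ideal of $U$, then $P'IP=A$, and hence $I\supseteq PP'IPP'=J$. So $J$ annihilates every finite-dimensional $U$-module. The modules annihilated by $J$ are thus exactly the locally finite-dimensional ones.

(2) If the types agree, then $J=U$ in the proof of (1). Conversely, suppose that $P$ and $P'$ give a Morita equivalence within $B$. Then $P=\sum_ip_iA$ for finitely many nonzero $p_i$. If $L_0$ is an $A$-stable lattice in a formal module, then $PL_0=\sum_ip_iL_0$ is a lattice by Lemma~\ref{leading}, and it is $U$-stable. Hence $m_A\leq m_U$, and equality holds by symmetry. Now apply Proposition~\ref{unique}.
\end{proof}

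In particular, for each type occurring in Theorem~\ref{main} we may use the standard lattices $\CC_{m_i}[[u]]$. Every simple order of that type is the endomorphism ring of a projective left ideal of their stabilizer. The quotient category in Theorem~\ref{morita}(1) is an ungraded version of the one used in \cite{won2} for GWAs with congruent roots.

\section{The quantum torus}\label{sec:torus}

In this section $B=T_q$. Adapting the terminology of \cite{won}, we call two distinct nonzero roots of a polynomial \emph{congruent} if their ratio lies in $q^\ZZ$. Recall that $W_n(f)$ is generated by $z^{\pm1}$, $t$ and $t^{-1}f(z)$, where $z=z_n$ and $t=t_n$.

\begin{lemma}\label{gwastab}
Let $f=\prod_k(z-\gamma_k)^{m_k}$, where the $\gamma_k$ are distinct, nonzero and pairwise non-congruent. Then $W_n(f)$ is the simultaneous stabilizer of the lattices $\CC_{m_k}[[u]]\subseteq G_{n,\gamma_k}^{[m_k]}$.
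\end{lemma}
\begin{proof}
From $zt=qtz$ we obtain
\[ W_n(f)=\bigoplus_{i\geq0}t^i\,\CC[z^{\pm1}]\ \oplus\ \bigoplus_{i>0}t^{-i}f(z)f(q^{-1}z)\cdots f(q^{1-i}z)\,\CC[z^{\pm1}]. \]
An element $b=\sum_it^ib_i(z)$ acts on $G_{n,\gamma}^{[m]}$ by $b\cdot u^j=\sum_ib_i(\gamma(1+\epsilon)q^j)u^{i+j}$. So $b$ preserves $\CC_m[[u]]$ if and only if $b_{-i}$ vanishes to order at least $m$ at $\gamma q^j$ whenever $0\leq j<i$. The points $\gamma_kq^j$ are all distinct, and the lemma follows.
\end{proof}

\begin{theorem}\label{torusthm}
Let $A$ be a simple order in $T_q$, and choose variables so that $A$ contains a monic element. Let $\ff=(f_n)$ be any family of polynomials with nonzero constant terms and no congruent roots such that $f_n$ has exactly $m_A(G_{n,\gamma})$ roots in $\gamma q^\ZZ$, counted with multiplicity, for all $n$ and $\gamma$. Here we take $f_n=1$ if $v_n(x)=0$. Then:
\begin{enumerate}[(1)]
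\item $A\cong\End_{U(\ff)}(P)$ for a finitely generated projective left ideal $P$ of $U(\ff)$;
\item $\Mod A$ is the quotient of $\Mod U(\ff)$ by the locally finite-dimensional modules;
\item if $U(\ff)$ has no nonzero finite-dimensional modules, then $A$ is Morita equivalent to $U(\ff)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Such a family exists, with almost all $f_n$ constant, by Lemma~\ref{finitetype}. By Lemma~\ref{gwastab}, $U(\ff)$ is the stabilizer of a lattice datum of type $m_A$. The result follows from Theorems~\ref{main} and~\ref{morita}.
\end{proof}

Intersections of GWAs in different directions do give simple orders.

\begin{example}
Let $f$ and $g$ be polynomials with nonzero constant terms and no congruent roots, and let
\[ U=\CC\langle y^{\pm1},x,x^{-1}f(y)\rangle\cap\CC\langle x^{\pm1},y,y^{-1}g(x)\rangle. \]
This is an algebra $U(\ff)$ involving only the vectors $(1,0)$ and $(0,1)$. It contains $x$, $y$, $x'=x^{-1}f(y)$ and $y'=y^{-1}g(x)$. We claim that $U$ is simple. By Lemma~\ref{gwastab} and Theorem~\ref{converse}, applied in a suitable model, it is enough to rule out a nonzero finite-dimensional module $M$.

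Suppose that $y$ has a nonzero eigenvalue on $M$. Choose one, $\mu$, such that $q^{-1}\mu$ is not an eigenvalue, and let $e\geq1$ be least such that $q^e\mu$ is not an eigenvalue. Then $x'$ kills the $\mu$-eigenspace and $x$ kills the $q^{e-1}\mu$-eigenspace. Since $xx'=f(y)$ and $x'x=f(qy)$, both $\mu$ and $q^e\mu$ are roots of $f$, a contradiction. So $y$ is nilpotent on $M$, and likewise so is $x$. But then $xx'=f(y)$ is invertible on $M$, which is impossible.
\end{example}

\begin{remark}
We conclude by returning to the graded case. Suppose that the simple order $A$ is homogeneous for the $\ZZ$-grading of $T_q$ defined by a primitive vector $n$. The corresponding action of $\CC^\times$ permutes the finitely many $G$ with $m_A(G)>0$, and the orbit of $G_{n',\gamma}$ is infinite unless $n'=\pm n$. Hence $U(\ff)=W_n(f_n)\cap W_{-n}(f_{-n})$, which is a GWA, in agreement with the theorem of Bell and Rogalski. By uniqueness, the lattices of $A$ are homogeneous. When $m=1$, a homogeneous lattice is the closed span of $\{u^j\mid j\in J\}$, where $J\subseteq\ZZ$ differs from $\NN$ in finitely many elements. These sets are permuted simply transitively by the group $\ZZ_\fin$ of finite subsets of $\ZZ$, the group which appears in the Picard groups of \cite{sierra} and \cite{won}. Without a grading, its role is taken over by the set of all lattices in $\CC((u))$, the Sato Grassmannian.
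\end{remark}

\end{document}
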